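\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\XX}{\mathbf X}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\subjclass[2020]{13A05, 13B25, 13F05, 13F15, 20M13}

\begin{document}

\title[Half-factorial polynomial rings]{A characterization of half-factorial polynomial rings over arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atomic domain is half-factorial if all factorizations of an element have the same length. We prove that if the polynomial ring $R[X]$ over a domain $R$ is half-factorial, then so are the polynomial rings over $R$ in any number of indeterminates. This answers a question of Coykendall, and it yields a characterization of these domains in terms of their finitely generated ideals.
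\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{1}

All domains in this paper are commutative. A domain with quotient field $K$ is called
\begin{itemize}
\item {\it atomic} if every nonzero nonunit is a product of atoms (irreducible elements);
\item {\it half-factorial} if it is atomic and the number of atoms in such a product depends only on the element.
\end{itemize}
In the second case, counting atoms defines a homomorphism $\ell \colon K^{\times} \to \Z$. Factoriality passes from a domain $R$ to all polynomial rings over $R$, but half-factoriality does not (see the surveys \cite{Ch-Co00, Co05}). Zaks \cite{Za80} proved that, for a Krull domain $R$, the ring $R[X]$ is half-factorial if and only if the class group $\mathcal C(R)$ has at most two elements. Coykendall \cite{Co97} showed that $R$ is integrally closed whenever $R[X]$ is half-factorial, which settles the noetherian case. Batell \cite{Ba16} characterized the half-factoriality of $R[X]$ for domains whose $v$-ideals are $v$-generated by two elements (for related work see \cite{Ba-Co13}).

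For Krull domains the number of indeterminates plays no role, because $\mathcal C(R[X]) \cong \mathcal C(R)$. However, $R[X]$ can be half-factorial without $R$ being Krull (Example \ref{2.3}), and Coykendall asked the following question (see \cite{Co09}).

\smallskip
\centerline{\it If $R[X]$ is half-factorial, is $R[X,Y]$ half-factorial?}
\smallskip

Our main result gives a positive answer, with no hypothesis on the domain $R$, and it describes these domains intrinsically. If $R$ is half-factorial and $I, J$ are nonzero finitely generated fractional ideals, then we set
\[
\lambda (I) = \max \{ \ell (x) \colon x \in K^{\times}, \ I \subset xR \} \quad \text{and} \quad \kappa (I,J) = \lambda (IJ) - \lambda (I) - \lambda (J) \ge 0 \,.
\]

\begin{theorem} \label{1.1}
For a domain $R$ with quotient field $K$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $R[X]$ is half-factorial.
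\item[(b)] $R[\XX]$ is half-factorial for every set $\XX$ of indeterminates.
\item[(c)] $R$ is integrally closed and half-factorial, and all nonzero finitely generated fractional ideals $I,J,L$ satisfy the following conditions.
\begin{itemize}
\item[(C1)] If $I \subset R$ and $\lambda (I) \ge 1$, then $I$ lies in a proper principal ideal of $R$.
\item[(C2)] $\kappa (I,J) \le 1$.
\item[(C3)] If $IJ \subset R$ and $\kappa (I,J)=0$, then $xI \subset R$ and $x^{-1}J \subset R$ for some $x \in K^{\times}$.
\item[(C4)] If $\kappa (I,JL) = \kappa (J,IL) = \kappa (L,IJ) = 1$, then $\kappa (I,J)=1$.
\end{itemize}
\end{enumerate}
Moreover, if these statements hold, then there is a Krull domain $D$ with $R \subset D \subset K$ and $|\mathcal C (D)| \le 2$ such that every atom of $R$ is an atom of $D$. If $D \ne R$, then every invertible ideal of $D$ is principal.
\end{theorem}

We state two corollaries. A common divisor $d$ of nonzero elements $a_1, \ldots, a_n \in R$ is {\it maximal} if $a_1/d, \ldots, a_n/d$ have no common nonunit divisor, and a nonzero polynomial is {\it primitive} if it is not divisible by a nonunit of $R$. The role of maximal common divisors in polynomial extensions was recognized by Roitman \cite{Ro93}.

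\begin{corollary}[{\bf Common divisors and Gauss's Lemma}] \label{1.2}
Let $R$ be a domain such that $R[X]$ is half-factorial.
\begin{enumerate}
\item All maximal common divisors of given nonzero elements $a_1, \ldots, a_n \in R$ have the same length.
\item If a nonunit of $R$ divides the product of two primitive polynomials of $R[\XX]$, then it is an atom.
\end{enumerate}
\end{corollary}

\begin{corollary}[{\bf Half-factorial group algebras}] \label{1.3}
Let $R$ be a domain. If $R[X]$ or $R[X,X^{-1}]$ is half-factorial, then the group algebra $R[A]$ is half-factorial for every free abelian group $A$.
\end{corollary}

One step of our proof draws on the work of Geroldinger and Zhong \cite{Ge-Zh21}, who recover the class group and the prime divisors of a length-factorial Krull monoid by means of two operations. They take powers of relations and compare lengths, and they replace a prime divisor of an atom by another one from the same class, which yields an atom again. Our monoids are not Krull. We let the irreducible polynomials over $K$ play the role of prime divisors, and their contents, modulo principal ones, the role of classes. An asymptotic length function on contents then produces the Krull domain $D$, and the second operation moves atoms from $R[\XX]$ to $R[X]$. The difficulty is that in one indeterminate some classes may contain no prime divisor. We handle these classes with lacunary polynomials, whose factors provide approximate fractional multiples of a given content.

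\section{Background on contents and their lengths} \label{2}

We use \cite{Ge-HK06} for factorization theory and \cite{Gi72} for ideal theory. In particular, a domain is Krull if and only if its monoid of nonzero elements has a divisor theory, and its class group is then the group of divisors modulo principal divisors. Beyond textbook facts, we need only Coykendall's theorem \cite{Co97}: {\it if $R[X]$ is half-factorial, then $R$ is integrally closed.} Since our results are trivial for fields, we make the following convention.

\smallskip
\centerline{\it From now on, $R$ is an integrally closed half-factorial domain with quotient field $K \ne R$.}
\smallskip

Let $w$ run through the valuations belonging to the valuation overrings of $R$. With the componentwise order, $\prod_w (w(K^{\times}) \otimes \Q)$ is a lattice-ordered $\Q$-vector space. We write $\wedge$ and $\vee$ for the lattice operations, and we set $A^+ = A \vee 0$, $A^- = (-A)^+$, and $|A| = A^+ + A^-$. Identities involving these operations can be checked componentwise.

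The {\it content} of a finite set $S \subset K$ with $S \not\subset \{0\}$ is $[S] = (\min w(S))_w$. It depends only on the fractional ideal $M$ generated by $S$, and we also denote it by $[M]$. This is Krull's $b$-operation, written additively. For a nonzero $f \in K[\XX]$, possibly constant, $[f]$ is the content of its set of coefficients. Since $R$ is the intersection of its valuation overrings, we have
\[
[fg] = [f]+[g] \,, \qquad \text{and} \qquad f \in R[\XX] \ \text{ if and only if } \ [f] \ge 0 \,.
\]
The set $\mathcal I$ of all contents is closed under $+$ and $\wedge$, and it contains the group $\Gamma = \{[x] \colon x \in K^{\times}\}$ of principal contents. Thus $\Lambda = \mathcal I - \mathcal I$ is a lattice-ordered group. For $f = \sum a_iX^i \ne 0$ and $n \in \N$, we set $f_{(n)} = \sum a_i^nX^i$. Then $[f_{(n)}] = n[f]$ and $\deg f_{(n)} = \deg f$.

We regard $\lambda$ as a function on $\mathcal I$, namely $\lambda (I) = \max \{\ell (x) \colon [x] \le I\}$. It is monotone and superadditive, and $\lambda (I + [x]) = \lambda (I) + \ell (x)$. The map $f \mapsto \lambda ([f]) + \deg f$ is superadditive and takes positive integer values on the nonzero nonunits of $R[\XX]$. Hence $R[\XX]$ is atomic.

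A content is called {\it realizable} if it is the content of an irreducible polynomial of $K[X]$, in one indeterminate. This depends only on its class modulo $\Gamma$. Our first lemma is the analogue of the exchange of prime divisors in \cite[Proof of Theorem 1.1, Step 1]{Ge-Zh21}.

\begin{lemma} \label{2.1}
Let $aG_1 \cdots G_n$ be an atom of $R[\XX]$, where $a \in K^{\times}$ and the $G_i \in K[\XX]$ are nonconstant. Let $f_1, \ldots, f_n \in K[X]$ be irreducible with $[f_i] \le [G_i]$ for all $i$. If $g = af_1 \cdots f_n$ lies in $R[X]$, then it is an atom of $R[X]$.
\end{lemma}

\begin{proof}
Clearly, $g$ is a nonunit. A decomposition of $g$ into two nonunits has the form $(x \prod_{i \in S} f_i)(y \prod_{i \notin S} f_i)$ with $xy=a$. Replacing each $f_i$ by $G_i$ does not decrease contents, and so it decomposes $aG_1 \cdots G_n$ into two nonunits of $R[\XX]$.
\end{proof}

The next lemma expresses the familiar principle that a large gap in a polynomial forces its roots to have small height (compare \cite{Le99}).

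\begin{lemma} \label{2.2}
Let $g = 1 + X^Nh = g_1g_2$, where $N \in \N$, $h, g_1, g_2 \in K[X]$, and $g_1(0)=g_2(0)=1$. If $\theta \in \Q$ and $\deg g_1 \le \theta N$, then
\[
\theta [g] \le [g_1] \le 0 \quad \text{and} \quad [g_2] \le (1-\theta)[g] \,.
\]
\end{lemma}

\begin{proof}
Fix $w$, extend it to an algebraic closure of $K$, and let $c \le 0$ be the $w$-component of $[g]$. Write $g = \prod (1-\xi X) = 1 + \sum_{j \ge N} a_jX^j$. If $w(\xi)<0$, then $g(\xi^{-1})=0$ implies that $c \le w(a_j) \le j w(\xi) \le N w (\xi)$ for some $j \ge N$. Thus the content of each linear factor has $w$-component at least $c/N$. This gives the first assertion, and the second follows from $[g_2]=[g]-[g_1]$.
\end{proof}

If all contents were realizable, then Lemma \ref{2.1} would answer Coykendall's question at once. The following example shows that this need not be the case.

\begin{example} \label{2.3}
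Let $R = \overline{\Q} + t\,\C[[t]]$. This is an integrally closed half-factorial local domain which is not Krull, and $\ell$ is the $t$-adic valuation. A non-principal finitely generated fractional ideal $I$ lies in $xR$ if and only if $\ell (x) < \min \ell (I \setminus \{0\})$. Hence $\kappa (I,J)=1$ if $I$ and $J$ are both non-principal, and $\kappa (I,J)=0$ otherwise. Conditions (C1)--(C4) follow, and $R[X]$ is half-factorial by Theorem \ref{1.1}.

Let $y,z \in \C$ be algebraically independent, and assume that $[f] = [\{1,y,z\}]$ for an irreducible $f \in \C((t))[X]$. By Hensel's Lemma, $f \equiv c(X-\xi)^m \pmod t$ with $c \in \C^{\times}$, $\xi \in \C$, and $m \ge 0$. Composing with the $t$-adic valuation, we obtain $w(c) = \min \{0,w(y),w(z)\} \le 0$ for all valuations $w$ of $\C$ that are trivial on $\overline{\Q}(\xi)$. Thus $c$ is algebraic over $\overline{\Q}(\xi)$, and then so are $y$ and $z$, a contradiction.
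\end{example}

\centerline{\it From here up to and including Lemma \ref{3.5}, we suppose that $R[X]$ is half-factorial.}
\smallskip

The length homomorphism $K(X)^{\times} \to \Z$ extends that of $R$, and we denote it by $\ell$ as well. For $I \in \mathcal I$, Fekete's Lemma allows us to define
\[
\mu (I) = \lim_{n \to \infty} \frac{\lambda (nI)}{n} = \sup_{n \in \N} \frac{\lambda (nI)}{n} \quad \text{and} \quad \delta (I) = \mu (I) - \lambda (I) \ge 0 \,.
\]
The function $\mu$ is monotone and $\mu ([x]) = \ell (x)$ for $x \in K^{\times}$. In particular, it is finite.

\begin{lemma} \label{2.4}~
\begin{enumerate}
\item If $f \in K[X]$ is nonconstant, then $\ell (f) \ge \lambda ([f])+1$, with equality if $f$ is irreducible.
\item $\mu$ extends to an order-preserving homomorphism $\Lambda \to \R$, and $\mu ([f]) \le \ell (f)$ for all nonzero $f \in K[X]$.
\item Let $P$ be realizable. Then $\delta (P) \le 1$. If $0 < \delta (P) \le 1/2$, then $\delta (P)=1/2$ and $\delta (2P)=0$.
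\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $x \in K^{\times}$ with $[x] \le [f]$ and $\ell (x) = \lambda ([f])$. Then $f/x$ is a primitive nonunit of $R[X]$, and it is an atom if $f$ is irreducible.

2. Factoring $f$ over $K$, we infer from 1. that $\lambda ([f]) \le \ell (f) \le \lambda ([f]) + \deg f$. Thus, for $I=[f]$ and $J=[g]$,
\[
\lambda (nI) + \lambda (nJ) \le \lambda (nI+nJ) \le \ell (f_{(n)}g_{(n)}) \le \lambda (nI) + \lambda (nJ) + \deg (fg) \,.
\]
Hence $\mu$ is additive on $\mathcal I$, and it extends as asserted. Furthermore, $\lambda (n[f]) \le \ell (f^n) = n \ell (f)$.

3. We may suppose that $P=[f]$, where $f$ is irreducible over $K$ and an atom of $R[X]$. Then $\lambda (P)=0$ and $\delta (P) = \mu (P) \le 1$. Let $0 < \mu (P) \le 1/2$, and let $m \ge 2$ be minimal with $\lambda (mP) \ge 1$. Choose $x$ with $[x] \le mP$ and $\ell (x) = \lambda (mP)$. Then $f^m/x$ is primitive. A decomposition $(f^i/y)(f^{m-i}/z)$ in $R[X]$ with $0<i<m$ would give $\ell (x) = \ell (y) + \ell (z) \le 0$. Thus $f^m/x$ is an atom, and
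\[
m-1 = \ell (x) = \lambda (mP) \le m \mu (P) \le m/2 \,.
\]
Therefore $m=2$, and equality holds throughout.
\end{proof}

It follows that $\delta (I)$ depends only on the class of $I$ modulo $\Gamma$, and that
\begin{equation} \label{delta}
\delta (I+J) \le \delta (I) + \delta (J) \,, \qquad \delta (J) \le \delta (I) \ \text{ if $I \le J$ and $\mu (I) = \mu (J)$} \,.
\end{equation}
If $g = af_1 \cdots f_n$, with $a \in K^{\times}$ and irreducible $f_i \in K[X]$, then
\begin{equation} \label{length}
\ell (g) = \mu ([g]) + \sum_{i=1}^n \big(1 - \delta ([f_i])\big) \,.
\end{equation}
The convexity argument in the next proof is modeled on Thurston's observation that an integer-valued norm on a lattice is polyhedral \cite{Th86}.

\begin{lemma} \label{2.5}
We have $\mu (\Lambda) \subset \frac12 \Z$.
\end{lemma}

\begin{proof}
For $a,b \in K^{\times}$ and $n \in \N$, the content $n([a] \wedge [b]) = [a^n + b^nX]$ is realizable. By Lemma \ref{2.4}.3, no positive multiple of $\mu ([a] \wedge [b])$ has its fractional part strictly between $0$ and $1/2$. Hence
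\begin{equation} \label{pairs}
\mu (\alpha \wedge \beta) \in \tfrac12 \Z \quad \text{for all } \alpha, \beta \in \Gamma \,.
\end{equation}
For non-negative $A,B \in \Lambda$, we set $\mu_A (B) = \lim_n \mu (B \wedge nA)$. Since
\[
(B+B') \wedge nA \le (B \wedge nA) + (B' \wedge nA) \le (B+B') \wedge 2nA \,,
\]
$\mu_A$ extends to a homomorphism $\Lambda \to \R$. The definition shows that
\begin{equation} \label{modular}
\mu_{A \vee A'} + \mu_{A \wedge A'} = \mu_A + \mu_{A'} \quad \text{and} \quad \mu_A (C^+) = \mu_{A \wedge C^+}(C) \ \text{ for } C \in \Lambda \,.
\end{equation}
We call $A$ {\it good} if $\mu_A (\Gamma) \subset \frac12 \Z$.

\smallskip
\noindent
{\bf A.} Every non-negative $A \in \Lambda$ is good.

\noindent
{\it Proof of} {\bf A}. Let $\alpha, \beta \in \Gamma$. If $\beta \ge 0$, then $\beta \wedge n\alpha^+ = (\beta \wedge n \alpha) - (0 \wedge n \alpha)$. As such elements $\beta$ generate $\Gamma$, \eqref{pairs} shows that $\alpha^+$ is good. By \eqref{modular}, so is $|\alpha| = \alpha^+ \vee \alpha^-$.

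Write $A \asymp A'$ if $A \le kA'+Z$ and $A' \le kA+Z$ for some $k \in \N$ and some $Z \ge 0$ with $\mu (Z)=0$. This equivalence relation is compatible with $\vee$, and it implies that $\mu_A = \mu_{A'}$. For arbitrary $\alpha, \beta \in \Gamma$, set $\gamma_n = n \alpha + \beta$ and $t_n = \mu (|\gamma_n|)$. Then $t_n \in \frac12 \Z$ by \eqref{pairs}, $t_{n+1}-t_n \le \mu (|\alpha|)$, and
\[
t_{n+1} - 2t_n + t_{n-1} = 2 \mu (Z_n) \ge 0 \,, \quad \text{where } Z_n = (|\alpha| - |\gamma_n|)^+ \,.
\]
Thus $\mu (Z_n)=0$ for large $n$. Since $|\alpha| \le |\gamma_n| + Z_n$ and $|\beta| \le |\gamma_n| + n|\alpha|$, we obtain $|\alpha| \vee |\beta| \asymp |\gamma_n|$. By induction, every join $|\alpha_1| \vee \ldots \vee |\alpha_k|$ is equivalent to some $|\gamma|$ with $\gamma \in \Gamma$, and hence it is good. By \eqref{modular}, distributivity, and induction on the number of terms, every finite meet of such joins is good.

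These meets form a sublattice of $\Lambda$. It contains $\alpha^+$ for all $\alpha \in \Gamma$, because $[x]^- = |[x]| \wedge |[1+x]|$ for $x \in K \setminus \{0,-1\}$. Finally, if $A = \bigwedge_i \alpha_i - \bigwedge_j \beta_j \ge 0$, then $A = \bigwedge_i \bigvee_j (\alpha_i - \beta_j)^+$. This proves {\bf A}.

\smallskip
For $J \in \mathcal I$, $\beta \in \Gamma$, and $A' = A \wedge (\beta - J)^+$, \eqref{modular} gives
\[
\mu_A (J \wedge \beta) = \mu_A (\beta) - \mu_A \big( (\beta - J)^+ \big) = \mu_A (\beta) - \mu_{A'}(\beta) + \mu_{A'} (J) \,.
\]
By induction on the number of generators, $\mu_A (I) \in \frac12 \Z$ for all $I \in \mathcal I$ and all $A \ge 0$. The non-negative contents $I$ generate $\Lambda$ and satisfy $\mu (I) = \mu_I (I)$, whence the assertion follows.
\end{proof}

Now we construct the overring $D$. The set $\Lambda_0 = \{A \in \Lambda \colon \mu (|A|)=0\}$ is a convex subgroup and a sublattice, so $\Lambda/\Lambda_0$ is lattice-ordered. Its positive cone is a reduced GCD-monoid, and it is atomic because $\mu \ge 1/2$ on its nonzero elements. Hence this cone is a free abelian monoid, say with basis $\mathcal P$. We obtain an epimorphism of lattice-ordered groups
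\[
\dv \colon \Lambda \to \Z^{(\mathcal P)}, \quad A \mapsto \sum_{p \in \mathcal P} \mathsf v_p (A) \, p \,,
\]
through which $\mu$ factors, and $\mu (p) \ge 1/2$ for all $p \in \mathcal P$. We abbreviate $\dv f = \dv [f]$. Since $[x+y] \ge [x] \wedge [y]$, each $\mathsf v_p$ induces a valuation $K^{\times} \to \Z$. Thus
\[
D = \{x \in K^{\times} \colon \dv x \ge 0 \} \cup \{0\}
\]
is a ring with $R \subset D \subsetneq K$. A nonzero $x \in D$ is a unit if and only if $\ell (x)=0$. Therefore $R \cap D^{\times} = R^{\times}$, and atoms of $R$ are atoms of $D$. We set
\[
\mathcal G = 1 + XD[X] \quad \text{and} \quad \mathcal E = \{[g] \colon g \in \mathcal G\} = \{E \in \mathcal I \colon E \le 0, \ \dv E = 0\} \,.
\]
If $g \in \mathcal G$, then all its factors in $K[X]$ with constant term $1$ lie in $\mathcal G$.

Note that $\delta (I)=0$ if and only if $[x]+I \ge 0$ and $\dv ([x]+I)=0$ for some $x \in K^{\times}$. If $I \in \mathcal E$, then such an $x$ lies in $R \cap D^{\times}$, which forces $I=0$. Thus
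\begin{equation} \label{E}
\delta (E) \ge 1 \quad \text{for all } E \in \mathcal E \setminus \{0\} \,.
\end{equation}
A {\it decomposition} of a content $I$ is a pair $(f,g)$, where $f \in K[X]$ is irreducible, $g \in \mathcal G$, and $[fg]=I$. In this case, $[f] \ge I$ and $\dv f = \dv I$.

\begin{lemma} \label{2.6}~
\begin{enumerate}
\item Let $h \in K[X]$ be nonzero and $b \in K^{\times}$ with $[b] \ge [h]$ and $\dv b \ne \dv h$. Then there are $N \in \N$ and a decomposition $(f,g)$ of $[h]$ with $b + X^Nh = fg$. In particular, every content has a decomposition.
\item We have $\dv (\mathcal I) = \Z^{(\mathcal P)}$, and $D$ is a Krull domain with divisor theory $\dv$.
\item For every $p \in \mathcal P$, either $\mu (p)=1/2$ or $p = \dv \pi$ for an atom $\pi$ of $R$.
\item A divisor is principal if and only if its $\mu$-value is an integer. In particular, $|\mathcal C (D)| \le 2$.
\end{enumerate}
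\end{lemma}

\begin{proof}
1. Choose $p$ with $d = \mathsf v_p (b) - \mathsf v_p ([h]) > 0$, and let $j$ be the least index for which the coefficient of $X^j$ in $h$ has value $\mathsf v_p ([h])$. Let $N$ be large with $N+j$ prime. The first edge of the Newton polygon of $b+X^Nh$ at $\mathsf v_p$ has slope $-d/(N+j)$. Thus this polynomial has a root of value $d/(N+j)$, and hence an irreducible factor $f$ of degree at least $N+j$. Normalize the cofactor $g$ by $g(0)=1$. Since $\deg g \le \deg h$, Lemma \ref{2.2} gives
\[
(\deg h)([h]-[b]) \le N [g] \le 0 \,.
\]
For large $N$ we get $\mu ([g]) > -1/2$, whence $\mu ([g])=0$ and $g \in \mathcal G$.

2. Let $I = [f] \ge 0$, and let $F_n$ be the product of the nonconstant atoms in a factorization of $f_{(n)}$. Then $0 \le [F_n] \le nI$, $nI - [F_n] \in \Gamma$, and $\mu ([F_n]) \le \ell (F_n) \le \deg f$. So $\dv F_n$ takes only finitely many values, and a positive multiple of $\dv I$ is principal. Hence $-\dv I \in \dv (\mathcal I)$, and $\dv (\mathcal I) = \dv (\Lambda)$. In particular, every non-negative divisor is the greatest common divisor of finitely many elements of $D$.

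3. Every $p$ occurs in the divisor of an element of $R$, and hence in the divisor of an atom $\pi$. Since $\mu (\dv \pi)=1$, the assertion follows from Lemma \ref{2.5}.

4. Principal divisors have integral $\mu$-value. By 1. and 2., every divisor is the divisor of a realizable content. By Lemma \ref{2.4}.3, its class therefore contains a non-negative divisor of $\mu$-value at most $1$. In view of 3., it remains to show that $p_1+p_2$ is principal if $\mu (p_1) = \mu (p_2) = 1/2$. Choose realizable contents $P_i$ with $\dv P_i = p_i$ and a decomposition $(f,g)$ of $P_1+P_2$. By \eqref{delta} and Lemma \ref{2.4}.3, $\delta ([f^2]) \le \delta (2P_1) + \delta (2P_2) = 0$. Thus $\ell (f^2) > \lambda ([f^2]) = \mu ([f^2])$, and \eqref{length} shows that the integer $\delta ([f])$ is zero. Hence $\dv f = p_1+p_2$ is principal.
\end{proof}

\section{Proof of Theorem \ref{1.1} and of its corollaries} \label{3}

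We need five lemmas. The first four show that every content $I$ with $\delta (I)<1$ is realizable, and the fifth deals with the remaining contents. The first one is related in spirit to Weissauer's theorem that Krull domains of dimension at least two have Hilbertian quotient fields \cite{We82}.

\begin{lemma} \label{3.1}
Let $M$ be a nonzero finitely generated fractional ideal of $R$, and let $R \subset T \subset D$ be a ring such that $g \in T[X]$ for all decompositions $(f,g)$ of $[M]$. Then $[M]$ is realizable in each of the following cases.
\begin{enumerate}
\item[(i)] For some maximal ideal $\m$ of $T$, $M$ is generated by one element $a$ together with elements of $\m MT$.
\item[(ii)] The fractional ideal $MT$ of $T$ is not invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), choose a maximal ideal $\m$ at which $MT$ is not locally principal. In both cases, set $V = MT/\m MT$, and let $\mathsf k$ be an algebraic closure of $T/\m$. By Nakayama's Lemma, $V \ne 0$, and $\dim V \ge 2$ in case (ii). Bars denote reduction modulo $\m$. We first construct a polynomial $h$ whose coefficients generate $M$, whose leading coefficient $a$ satisfies $\overline a \ne 0$, and such that $\overline h (\xi) \ne 0$ in $V \otimes \mathsf k$ for all $\xi \in \mathsf k^{\times}$.

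In case (i), take $a$ as the leading coefficient and the other generators as the remaining coefficients. In case (ii), let the coefficients of $h_0$ generate $M$, let $m > \deg h_0$, and choose $a \in M$ with $\overline a \ne 0$. Since the coefficients of $\overline{h_0}$ span $V$, only finitely many $\xi \in \mathsf k^{\times}$ satisfy $\overline{h_0}(\xi) = -c_{\xi}\xi^m \overline a$ for some $c_{\xi} \in \mathsf k$. We take $h = h_0 + aX^mQ$, where $Q \in \Z[X]$ is monic with $Q(\xi) \ne c_{\xi}$ for all these $\xi$. Such a $Q$ exists. In characteristic zero, take $X+n$ with $n$ large. In characteristic $p$, the roots of an irreducible polynomial of degree $d$ over $\mathbb F_p$ exclude at most $d<p^d$ residue classes modulo this polynomial. The Chinese Remainder Theorem leaves infinitely many monic polynomials in $\mathbb F_p[X]$, and each transcendental $\xi$ excludes at most one of them.

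Choose a nonzero $\pi \in \m \cap R$. By Lemma \ref{2.6}.1, $\pi a + X^Nh = fg$ for some $N$ and some decomposition $(f,g)$ of $[M]$. Since $g$ is a unit of $T[[X]]$, the coefficients of $f$ lie in $MT$, and $X^N \overline h = \overline f \, \overline g$. Thus $\overline g$ has no root in $\mathsf k$, whence $\overline g = 1$. The leading coefficient of $g$ is not in $\m$, because $\overline a \ne 0$. Therefore $g=1$ and $[M]=[f]$.
\end{proof}

\begin{lemma} \label{3.2}~
\begin{enumerate}
\item If $R \ne D$, then every invertible fractional ideal of $D$ is principal.
\item Every content $I$ with $\mu (I) \notin \Z$ is realizable, whence $\delta (I)=1/2$ and $\delta (2I)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Assume that $L$ is invertible and not principal. An invertible ideal of $D$ is determined by its divisor. So, by Lemma \ref{2.6}.4, the divisor of $L$ has non-integral $\mu$-value, and $L^2 = \sigma D$ for some $\sigma$. Since $D$ is not local, it has distinct maximal ideals $\m_1, \m_2$. For $a_i \in L \setminus \m_iL$, we have $L = Da_i + \m_iL$, and hence
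\[
(Ra_1 + \m_1L)(Ra_2 + \m_2L) \supset \m_1L^2 + \m_2L^2 = L^2 \,.
\]
Let $x \in D \setminus R$. There are finitely generated $R$-modules $M_i$ with $a_i \in M_i \subset Ra_i + \m_iL$, $M_iD=L$, and $\sigma, \sigma x \in M_1M_2$. By Lemma \ref{3.1}(i) with $T=D$, the contents $[M_i]$ are realizable, so $\delta (2[M_i])=0$ by Lemma \ref{2.4}.3. Thus $E = [M_1]+[M_2]-[\sigma]$ lies in $\mathcal E \setminus \{0\}$ and satisfies $\delta (2E)=0$, contrary to \eqref{E}.

2. If $R=D$, then $\mathcal E = \{0\}$, and all contents are realizable by Lemma \ref{2.6}.1. Otherwise, let $I=[M]$. Then $MD$ is not principal, hence not invertible, and Lemma \ref{3.1}(ii) applies. The values of $\delta$ are given by Lemma \ref{2.4}.3.
\end{proof}

A {\it core} is an element $q \in R[X]$ which is either constant with $\dv q \in \mathcal P$, or irreducible over $K$ with $\dv q = 0$. In both cases $\ell (q)=1$. If $u \in D^{\times}$ and $uq \in R[X]$, then $uq$ is a core again. We say that $q$ {\it absorbs} $E \in \mathcal E$ if $[uq]+E \ge 0$ for some $u \in D^{\times}$. For a nonconstant core, this means that $\delta ([q]+E)=0$.

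\begin{lemma} \label{3.3}
Let $q_1, \ldots, q_k$ be cores, where $k \ge 1$.
\begin{enumerate}
\item Let $u \in D^{\times}$ and $g \in \mathcal G$ with $uq_1 \cdots q_k g \in R[X]$. Then $u = u_1 \cdots u_k$ and $g = g_1 \cdots g_k$, where $u_i \in D^{\times}$, $g_i \in \mathcal G$, and $u_iq_ig_i \in R[X]$ for all $i$.
\item If $E \in \mathcal E$ and $[q_1 \cdots q_k]+E \ge 0$, then some $q_i$ absorbs $E$.
\item If a core absorbs $E \in \mathcal E$, then it absorbs $mE$ for all $m \in \N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $g$ as a product of irreducible polynomials from $\mathcal G$. Factors of content $0$ can be removed and attached to $g_1$ afterwards. The other factors have length $0$, by \eqref{length}, \eqref{E}, and Lemma \ref{2.4}.3. Thus we may suppose that $uq_1 \cdots q_kg$ is a product of $k$ atoms of $R[X]$. By unique factorization in $K[X]$, the nonconstant $q_i$ and the factors of $g$ are distributed among these atoms. The remaining constants have non-negative divisors, which add up to the sum of the divisors of the constant $q_i$. So, up to units of $D$, the constant $q_i$ are distributed among the atoms as well. Each atom has length $1$ and therefore receives exactly one core.

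2. We may suppose that $E = [g] \ne 0$ with $g \in \mathcal G$. Set $r = \deg g$, $n=2r$, and $N = 2r^2$. Apply 1. to $(q_1 \cdots q_k)^n g_{(n)}$. At most $r$ of the resulting factors of $g_{(n)}$ differ from $1$. Hence there are $u \in D^{\times}$ and $q_1', \ldots, q_r' \in \{q_1, \ldots, q_k\}$ with $[uq_1' \cdots q_r'] + nE \ge 0$.

The polynomial $h = 1 + X^Ng_{(n)} \in \mathcal G$ has content $nE$. By 1., $h = h_1 \cdots h_r$, where $q_i'$ absorbs $[h_i]$. For some $i$ we have
\[
\deg (h/h_i) \le (1-1/r)(N+r) \le (1-1/n)N \,.
\]
Lemma \ref{2.2} gives $[h_i] \le E$, and so $q_i'$ absorbs $E$.

3. If $[uq]+E \ge 0$, then apply 2. to $m$ copies of the core $uq$.
\end{proof}

\begin{lemma} \label{3.4}~
\begin{enumerate}
\item Every content $I$ with $\delta (I)=0$ is realizable.
\item If $n \ge 1$ and $I_1, \ldots, I_n$ are contents with $\delta (I_i) \ge 1$ for all $i$, then $\delta (I_1 + \ldots + I_n) \ne 0$.
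\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from one assertion.

\smallskip
\noindent
{\bf A.} Let $I,J \in \mathcal I$, where $I$ is not realizable and $\delta (I+J)=0$. Suppose that $J=0$ or that 1. holds. Then there is a realizable $P$ with $\delta (P)=1$ and $\delta (P+J)=0$.

\smallskip
For $J=0$ the conclusion is absurd, and this proves 1. If 2. were false, then {\bf A} would allow us to replace the non-realizable $I_i$, one at a time, by realizable contents. We would obtain irreducible polynomials $f_i$ with $\delta ([f_i])=1$ whose product $f$ satisfies $\delta ([f])=0$. Then \eqref{length} would give $\ell (f) = \lambda ([f])$, contrary to Lemma \ref{2.4}.1.

\smallskip
\noindent
{\it Proof of} {\bf A}. By Lemma \ref{3.2}.2, $\mu (I)$ is an integer, and hence so is $\mu (J)$. By Lemma \ref{2.6}.4, we may suppose that $\dv I = \dv J = 0$. Choose $u \in D^{\times}$ with $[u]+I+J \ge 0$.

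Let $d=(f,g)$ be a decomposition of $I$. Then $\delta ([f]+J)=0$ by \eqref{delta}. If $\delta ([f])=1$, we take $P=[f]$. So suppose that $\delta ([f])=0$ for all $d$. Then there is a core $q_d = u_df$ with $u_d \in D^{\times}$. By hypothesis $[f]+J$ is realizable, so there is also a core $q_d'$ with $[q_d'] = [u]+[f]+J$. Note that $q_d'g \in R[X]$. Let $\mathcal S$ be the semigroup generated by all $q_d$ and $q_d'$, and set
\[
T = \{x \in K \colon xs \in R[X] \text{ for some } s \in \mathcal S\} \,.
\]
This is a ring between $R$ and $D$, and $g \in T[X]$ for all decompositions $(f,g)$ of $I$.

Fix one decomposition $d=(f,g)$, and let $M$ be generated by the coefficients of $q_dg$, so that $[M]=[u_d]+I$. By Lemma \ref{3.1}(ii), $MT$ is invertible. Since $g$ is a unit of $T[[X]]$, $MT$ is generated by the coefficients of $q_d$. Moreover, $xq_d \in T[X]$ with $x \in K$ implies $x \in T$. Thus $(T:MT)=T$, whence $MT=T$.

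Since $[g] \ne 0$, there is some $x \in T \setminus R$. The content $P = [1+xX]$ is realizable, and $\delta (P)=1$ by \eqref{E} and Lemma \ref{2.4}.3. As $1,x \in MT$, there is a finite set $S \subset T$ with $1 \in S$ and $[M]+[S] \le P$. Choose $s \in \mathcal S$ with $[s]+[S] \ge 0$, and let $d_i = (f_i,g_i)$, for $1 \le i \le k$, be the decompositions whose cores occur in a product representing $s$. Then
\[
[s \, q_{d_1}' \cdots q_{d_k}'] + E \ge 0 \,, \quad \text{where } E = [S]+[g_1 \cdots g_k] \in \mathcal E \,.
\]
By Lemma \ref{3.3}.2, there is an $i$ with $\delta ([f_i]+E)=0$ or $\delta ([f_i]+J+E)=0$. We have $[f_i]+E \le I + [S] \le P - [u_d]$, and all these contents have divisor $0$. By \eqref{delta}, the first alternative contradicts $\delta (P)=1$, and the second gives $\delta (P+J)=0$.
\end{proof}

Lemma \ref{3.3}.2 gives no control over the unit by which the absorbing core is multiplied. The next lemma, which is the heart of the proof, provides this control.

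\begin{lemma} \label{3.5}
Let $q,q'$ be cores and $E \in \mathcal E$ with $[qq']+E \ge 0$. Then, after interchanging $q$ and $q'$ if necessary, there is $u \in D^{\times}$ such that
\[
[uq]+E \ge 0 \quad \text{and} \quad u^{-1}q' \in R[X] \,.
\]
\end{lemma}

\begin{proof}
Fix $q$ and $q'$. We call $E \in \mathcal E$ {\it bad} if it satisfies the hypothesis but not the conclusion, and we begin with three assertions about a bad $E$.

\smallskip
\noindent
{\bf A1.} Let $b \in D^{\times}$, $H \in \mathcal E$, and $\theta \in \Q$ with $0 < \theta < 1$ satisfy
\[
[bqq']+H \ge 0 \quad \text{and} \quad E \ge [b] + (1-\theta)H \,.
\]
Then $\theta \le 1/2$, and both $q$ and $q'$ absorb $E$.

\noindent
{\it Proof of} {\bf A1}. Let $H=[h]$ with $h \in \mathcal G$, let $r = \deg h$, and let $N$ be large. By Lemma \ref{3.3}.1, we have $b = u_1u_2$ and $1+X^Nh = g_1g_2$ with $u_1qg_1, u_2q'g_2 \in R[X]$. If $\deg g_2 \le \theta N$, then Lemma \ref{2.2} gives $[g_1] \le (1-\theta)H \le E - [b]$. Hence $[u_2^{-1}q]+E \ge [u_1qg_1] \ge 0$ and $u_2q' \in R[X]$, although $E$ is bad. By symmetry, both $g_1$ and $g_2$ have degree greater than $\theta N$.

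Their degrees add up to $N+r$. For large $N$, this forces $\theta \le 1/2$ and $\deg g_i \le (1-\theta/2)N$ for $i \in \{1,2\}$. By Lemma \ref{2.2}, $[g_i] \le (\theta/2)H$ for both $i$. Thus $m[g_i] \le H \le E-[b]$ for large $m$, and Lemma \ref{3.3}.3 shows that $q$ and $q'$ absorb $E$.

\smallskip
\noindent
{\bf A2.} Both $q$ and $q'$ absorb $E$.

\noindent
{\it Proof of} {\bf A2}. Let $E=[g]$ with $g \in \mathcal G$, and set $n = \deg g + 2$. By Lemma \ref{3.3}.1,
\[
(qq')^n g_{(n)} = \prod_{i=1}^n (u_iqg_i)(u_i'q'g_i') \,,
\]
with all $2n$ factors in $R[X]$. As $n > \deg g_{(n)}$, we may suppose that $g_1=g_1'=1$. Set $b = u_1u_1'$, $H_i = [u_iu_i'g_ig_i'] - [b]$, and $H = H_1 \wedge \ldots \wedge H_n$. Then $H_1=0$, $H \in \mathcal E$, $[bqq']+H \ge 0$, and $nE \ge n[b] + (n-1)H$. So {\bf A1} applies with $\theta = 1/n$.

\smallskip
\noindent
{\bf A3.} There is no content $I \le [q]+E$ with $\dv I = 0$, $\delta (I)=0$, and $[q']+I \ge 0$.

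\noindent
{\it Proof of} {\bf A3}. Otherwise, Lemma \ref{3.4}.1 provides a core $q^*$ and $u_0 \in D^{\times}$ with $[q^*] = [u_0]+I$. Since $u_0^{-1}q^*q' \in R[X]$, Lemma \ref{3.3}.1 gives $u_0^{-1}=u_1u_2$ with $u_1q^*, u_2q' \in R[X]$. Then $u = u_0u_1$ shows that $E$ is not bad.

\smallskip
Now assume that a bad $E$ exists. There are three cases.

\smallskip
\noindent
{\bf Case 1.} One of the cores, say $q$, is nonconstant.

By {\bf A2}, the content $I = [q]+E$ satisfies $\delta (I)=0$. This contradicts {\bf A3}.

\smallskip
\noindent
{\bf Case 2.} Both cores are constant and $\dv q \ne \dv q'$.

By {\bf A2}, $[uq]+E \ge 0$ for some $u \in D^{\times}$. The content $E' = E \wedge ([u]+E) \in \mathcal E$ satisfies $[qq']+E' \ge 0$, and it is bad because $E' \le E$. Again by {\bf A2}, $[u'q']+E' \ge 0$ for some $u' \in D^{\times}$. Set $I = ([q] \wedge [u'q'])+E$. Then $\dv I = 0$, $[u]+I \ge 0$, and $[q']+I \ge 0$. This contradicts {\bf A3}.

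\smallskip
\noindent
{\bf Case 3.} Both cores are constant and $\dv q = \dv q' = p$.

Let $\mathcal I_k$ be the set of non-negative contents of the form $[uq^k]+H$, with $u \in D^{\times}$ and $H \in \mathcal E$. It is closed under $\wedge$. By Lemma \ref{3.3}.1, each $J \in \mathcal I_2$ is a sum of two elements of $\mathcal I_1$, whence $J \ge 2P$ for some $P \in \mathcal I_1$.

We claim that, for all $P \in \mathcal I_1$ and all $e \in R$ with $\dv e = p$, there is $e' \in R$ with
\begin{equation} \label{eisenstein}
\dv e' = p \quad \text{and} \quad [e'] \le 3P \wedge 2[e] \,.
\end{equation}
Indeed, write $3P = [uq^3g]$ with $u \in D^{\times}$ and $g \in \mathcal G$, and set $f = uq^3g + e^2X^m \in R[X]$ with $m > \deg g$. Then $e^{-2}f$ is an Eisenstein polynomial for $\mathsf v_p$, so $f$ is irreducible over $K$. Since $\ell (f) \ge \mu (2p) = 2$, some atom $e'$ of $R$ divides $f$, and this atom satisfies \eqref{eisenstein}.

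Let $J = [qq']+E$, and choose $P_0 \in \mathcal I_1$ with $J \ge 2P_0$. Using \eqref{eisenstein} twice, we find successively $e_1$, $P_1$, $e_2$, and $P_2$, where $e_i \in R$, $\dv e_i = p$, and $P_i \in \mathcal I_1$, such that
\[
3P_0 \ge [e_1]+2P_1 \,, \qquad [e_2] \le 3P_1 \wedge 2[e_1] \,, \qquad 3P_1 \ge [e_2]+2P_2 \,.
\]
Decreasing $P_2$ within $\mathcal I_1$, we may suppose that $P_2 \le [e_1] \wedge [e_2] \wedge [e_1^2/e_2]$. Then
\[
27P_0 \ge 9[e_1] + 18P_1 \ge 7[e_1] + ([e_2]+P_2) + 6([e_2]+2P_2) = 7[e_1e_2] + 13P_2 \,.
\]
Set $b = e_1e_2/(qq') \in D^{\times}$ and $H = 2P_2 - [e_1e_2] \in \mathcal E$. Then $[bqq']+H = 2P_2 \ge 0$ and $27J \ge 27[e_1e_2]+13H$, that is, $E \ge [b] + \frac{13}{27}H$. Since $\frac{14}{27} > \frac12$, this contradicts {\bf A1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
If (a) holds, then the statements on $D$ follow from its construction and from Lemmas \ref{2.6} and \ref{3.2}.1. We prove the equivalence in three steps.

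\medskip
\noindent
{\bf Step 1.} (a) $\Rightarrow$ (b).

For a nonzero $G \in K[\XX]$, we define
\[
W(G) = \mu ([G]) + \sum_{G'} \max \{0, 1 - \delta ([G'])\} \,,
\]
where $G'$ runs through the irreducible factors of $G$ over $K$, with multiplicity. Then $W$ turns products into sums. Since $R[\XX]$ is atomic, it suffices to show that $W(G)=1$ for every atom $G$ of $R[\XX]$.

Write $G = aG_1 \cdots G_kG^*$, where $a \in K^{\times}$, the $G_i$ are irreducible with $\delta ([G_i]) \in \{0,1/2\}$, and $G^*$ is the product of the irreducible factors whose contents have $\delta \ge 1$. By Lemmas \ref{3.2}.2 and \ref{3.4}.1, there are irreducible $f_i \in K[X]$ with $[f_i]=[G_i]$. If $G^*=1$, then $af_1 \cdots f_k$ is an atom by Lemma \ref{2.1}, and its length equals $W(G)$ by \eqref{length}.

So let $G^*$ be nonconstant, and set $F = [G^*]$. By Lemma \ref{3.2}.2, $\mu (F) \in \Z$. By Lemma \ref{2.6}.4, we may rescale $G^*$ so that $\dv F = 0$.

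Suppose that $\delta ([G_i])=1/2$ for some $i$, say for $i=1$. By Lemma \ref{3.2}.2, there is an irreducible $f \in K[X]$ with $[f]=[G_1G^*]$ and $\delta ([f])=1/2$. Then $aff_2 \cdots f_k$ is an atom by Lemma \ref{2.1}, and its length is $W(G)$.

Thus we may suppose that $\delta ([G_i])=0$ for all $i$ and, after rescaling, that the $f_i$ are cores. Then $\dv a = \dv G \ge 0$ and $W(G) = \ell (a)+k$.

\smallskip
\noindent
{\bf Case 1.} Some $p \in \mathcal P$ with $\mu (p)=1/2$ occurs in $\dv a$.

By Lemma \ref{2.6}.2, there is a content $C$ with $\dv C = \dv a - p$. Set $E = 0 \wedge (C+F) \in \mathcal E$. Lemma \ref{3.2}.2 gives $\delta (2C+2E)=0$. Hence there is $y \in K^{\times}$ such that the content $B = [y]+2C+E$ satisfies $\dv B = 0$ and $B+E \ge 0$. In particular, $B+C+F \ge 0$. The content $I = \big([a] \wedge (B+C)\big)+F$ therefore satisfies
\[
I \le [aG^*] \,, \qquad I + [f_1 \cdots f_k] \ge 0 \,, \qquad \mu (I) = \ell (a) - 1/2 \,.
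\]
By Lemma \ref{3.2}.2, $I=[f]$ for an irreducible $f \in K[X]$, and $\ell (f) = \ell (a)$ by \eqref{length}. Lemma \ref{2.1}, applied to the factors $aG^*, G_1, \ldots, G_k$, shows that $ff_1 \cdots f_k$ is an atom. Thus $\ell (a)+k=1$.

\smallskip
\noindent
{\bf Case 2.} No such $p$ occurs in $\dv a$.

By Lemma \ref{2.6}.3, after moving a unit of $D$ into $G^*$, the element $a$ is a product of $\ell (a)$ constant cores. Together with $f_1, \ldots, f_k$, they form a list of $s = W(G)$ cores $q_1, \ldots, q_s$ with
\[
[q_1 \cdots q_s]+F = [G] \ge 0 \,.
\]
If $s=0$, then $\delta (F)=0$, contrary to Lemma \ref{3.4}.2. Assume that $s \ge 2$, and choose $g \in \mathcal G$ with $[g] = F \wedge 0$. Then $q_1 \cdots q_sg \in R[X]$, and Lemma \ref{3.3}.1 writes this element as $\prod_i u_iq_ig_i$. Apply Lemma \ref{3.5} to the cores $u_1q_1, u_2q_2$ and the content $[g_1g_2]$. After renumbering, we obtain $u \in D^{\times}$ with
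\[
[uq_1] \ge 0 \quad \text{and} \quad [u^{-1}q_2 \cdots q_s]+F \ge 0 \,.
\]
Set $Q = q_1$ if $q_1$ is constant, and $Q = G_i$ if $q_1=f_i$. Then $uQ$ is a nonunit of $R[\XX]$, and $G/(uQ)$ is a nonconstant element of $R[\XX]$. This is impossible because $G$ is an atom. Hence $s=1$.

\medskip
\noindent
{\bf Step 2.} (b) $\Rightarrow$ (c).

Let $\XX$ be infinite, and let $\ell$ be the length homomorphism of $R[\XX]$. Lemma \ref{2.4}.1 holds for $K[\XX]$, with the same proof. For a nonzero finitely generated fractional ideal $I$, let $G_I$ be a linear form whose coefficients generate $I$. It is irreducible over $K$, so $\ell (G_I) = \lambda (I)+1$.

If $I \subset R$ and $\lambda (I) \ge 1$, then $G_I$ is not an atom and hence not primitive. This proves (C1). Consequently, every nonzero polynomial of $R[\XX]$ has the form $dG$, with $d \in R$, $G \in R[\XX]$, and $\lambda ([G])=0$. Condition (C2) follows from $\lambda (IJ)+1 \le \ell (G_IG_J)$.

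In the situation of (C3), write $G_IG_J = dG$ in this form. Then $G$ is primitive and $\ell (G) = 2 - \kappa (I,J) = 2$. Thus $G = (xG_I)(yG_J)$ with both factors in $R[\XX]$, and so $xI \subset R$ and $x^{-1}J = dyJ \subset R$.

In the situation of (C4), choose $z \in K^{\times}$ such that $G = zG_IG_JG_L \in R[\XX]$ and $\lambda ([G])=0$. If $G$ were a product of two nonunits, then both would be nonconstant and $\lambda$ would vanish on their contents. Then one of the three given values of $\kappa$ would be zero. Hence $G$ is an atom, and $1 = \ell (G) = 3 - \kappa (I,J) - \kappa (L,IJ)$. Therefore $\kappa (I,J)=1$.

\medskip
\noindent
{\bf Step 3.} (c) $\Rightarrow$ (a).

For $a \in K^{\times}$ and irreducible $f_i \in K[X]$, set $W'(af_1 \cdots f_n) = \ell (a) + \sum_i (\lambda ([f_i])+1)$. This map is well defined and turns products into sums. We show that it takes the value $1$ on every atom of $R[X]$, which is clear for constant atoms.

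Let $f = f_1 \cdots f_n$ be a nonconstant atom, and let $I_i$ be generated by the coefficients of $f_i$. Then $I_1 \cdots I_n \subset R$, and $\lambda (I_1 \cdots I_n)=0$ by (C1). By (C2) and (C3), $\kappa (\prod_{i \in S}I_i, \prod_{i \notin S}I_i)=1$ for every nonempty proper subset $S$ of the indices. It follows that $\kappa (I_1 \cdots I_{j-1}, I_j)=1$ for $2 \le j \le n$, where for $j<n$ we use (C4) with $L = I_{j+1} \cdots I_n$. Summing over $j$ gives $-\sum_i \lambda (I_i) = n-1$, that is, $W'(f)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
1. Let $I$ be the ideal generated by $a_1, \ldots, a_n$. If $d$ is a maximal common divisor, then $\lambda (d^{-1}I)=0$ by (C1), whence $\ell (d) = \lambda (I)$.

2. If $f$ and $g$ are primitive, then $\lambda ([f]) = \lambda ([g]) = 0$ by (C1). By (C2), every $d \in R$ dividing $fg$ satisfies $\ell (d) \le \lambda ([fg]) \le 1$.
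\end{proof}

\begin{proof}[Proof of Corollary \ref{1.3}]
Let $\XX$ be a basis of $A$, and let $H$ be the monoid of polynomials in $R[\XX]$ that are divisible by no indeterminate. The monoid of nonzero elements of $R[\XX]$ is the direct product of $H$ and the free abelian monoid on $\XX$, and that of $R[A]$ is $H \times A$. Thus $R[A]$ is half-factorial if and only if $R[\XX]$ is, and Theorem \ref{1.1} gives the assertion.
\end{proof}

\end{document}
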